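\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{statement}{Statement}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{notation}[Theorem]{Notation}
\newtheorem{series}[Theorem]{Hilbert series of bigraded modules}
\newtheorem{comparison}[Theorem]{Comparing two associated graded modules}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ib}{\overline I}
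\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dimp}{\operatorname{dim}^{+}}

\begin{document}
\title[A numerical characterization of coefficient ideals]
{A numerical characterization of the coefficient ideals of an arbitrary ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq J$ be proper ideals of a formally equidimensional local ring
$(A,\fm)$ of dimension $d$. We attach to every ideal invariants
$\eps_0,\ldots,\eps_d$, equal to its Hilbert coefficients in the $\fm$-primary
case, and prove that $J$ lies in the $k$-th coefficient ideal of $I$ if and only
if $\eps_s(I)=\eps_s(J)$ for all $s\le k$. No localization and no assumption on
the height is needed. The case $k=1$ describes the $S_2$-ification of
$A[It,t^{-1}]$. This corrects and extends a theorem of Ciuperc\u{a}: an example
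in two variables shows that his generalized Hilbert coefficients cannot
characterize the first coefficient ideal. We also determine what the Hilbert
coefficients of $G_\fm(G_I(A))$ do characterize.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\fm)$ be a formally equidimensional local ring of dimension $d\ge1$, and
consider proper ideals $I\subseteq J$. Suppose first that they are $\fm$-primary.
By Rees's theorem \cite{R}, the integral closure $\Ib$ is the largest ideal
containing $I$ with the same multiplicity. Shah \cite{Sh} refined this by a chain
of \emph{coefficient ideals}
$$I\subseteq I_{\{d\}}\subseteq\cdots\subseteq I_{\{1\}}\subseteq I_{\{0\}}=\Ib,$$
where $J\subseteq I_{\{k\}}$ exactly when the Hilbert coefficients
$e_0,\ldots,e_k$ of $I$ and $J$ agree.

For arbitrary ideals the case $k=0$ is well understood. Flenner and Manaresi
\cite{FM} characterized the inclusion $J\subseteq\Ib$ by the $j$-multiplicities
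of all the localizations. Polini, Trung, Ulrich, and Validashti \cite{PTUV},
following Gaffney and Gassler \cite{GG} in the analytic case, removed the
localizations by using the multiplicity sequence of Achilles and Manaresi
\cite{AM}; see also \cite{CC}, and \cite{DRT} for homogeneous ideals.

For $k\ge1$ there are versions of Shah's theorem when $J/I$ has finite length
\cite{HPV} and when $I$ is equimultiple \cite{C2,LP}. The only criterion for
arbitrary ideals that we know is due to Ciuperc\u{a} \cite{C} and concerns
$k=1$. He extended the definition of $I_{\{1\}}$ so that the ideals
$(I^n)_{\{1\}}$ give the components of the $S_2$-ification of $A[It,t^{-1}]$,
extracted coefficients $j_s(I)\in\mathbb Z^{s+1}$ from the Hilbert polynomial of
$G_\fm(G_I(A))$, and stated the following.

\begin{statement}[{\cite[Theorem 4.5]{C}}]
If $I$ has positive height, then $J\subseteq I_{\{1\}}$ if and only if
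$j_s(I_\fp)=j_s(J_\fp)$ for $s=0,1$ and all $\fp\in\Spec(A)$.
\end{statement}

The ``only if'' part is false. In Example \ref{counter} we give monomial ideals
$I_1,I_2\subseteq J$ in two variables such that $J\subseteq (I_1)_{\{1\}}$ but
$j_1(I_1)\ne j_1(J)$. Moreover, $J\not\subseteq(I_2)_{\{1\}}$, although $I_1$
and $I_2$ have the same coefficients $j_s$ at every prime. So no condition on
these coefficients can repair the statement. Our aim is to find invariants for
which it holds, and to prove it for every $k$ and without localizing.

The first section fixes the notation and collects three lemmas. In the second
section we compute the Hilbert function of $I+\fm^N$, for large $N$, from
$G_\fm(G_I(A))$. We then show that
$$\lambda\big(A/(I^n+\fm^n(\Ib+\fm^N)^n)\big)
=\sum_{s=0}^d(-1)^s\eps_s(I)\binom{n+d-1-s}{d-s}\qquad(N,n\gg0),$$
where each $\eps_s(I)$ is a polynomial in $N$. For an $\fm$-primary ideal it is
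the constant $e_s(I)$. In Section 3 we define $I_{\{k\}}$ for an arbitrary ideal,
in agreement with \cite{Sh} and \cite{C}. Section 4 contains the main result.

\begin{mainA}
Let $I\subseteq J$ be proper ideals and let $0\le k\le d$. The following are
equivalent.
\begin{itemize}
\item[(1)] $J\subseteq I_{\{k\}}$.
\item[(2)] $\eps_s(I)=\eps_s(J)$ for $s=0,\ldots,k$.
\item[(3)] For every $N\gg0$,
$$\lambda\big(A/(I^n+\fm^{Nn})\big)-\lambda\big(A/(J^n+\fm^{Nn})\big)
=O(n^{d-k-1}).$$
\end{itemize}
\end{mainA}

Condition (2) amounts to the equality of the multiplicity sequences and of $k$
further integers (Corollary \ref{integers}). The definition of $\eps_s(I)$ uses
$\Ib$. The lengths in (3) do not; they are eventually polynomial in $n$ for
homogeneous ideals, but not in general (Remark \ref{graded}). We do not know a
Hilbert polynomial that gives Theorem A for all ideals and is defined without
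integral closure.

The coefficients of $G_\fm(G_I(A))$ still give sufficient conditions, again for
every $k$. Write the Hilbert series of this ring as
$\sum_{r,l\in\mathbb Z}a_{r,l}(I)(1-s)^{-r}(1-t)^{-l}$. The $a_{r,l}(I)$ with
$r,l\ge0$ are the entries of Ciuperc\u{a}'s vectors, and no others matter below
when $k\le\operatorname{ht}I$.

\begin{mainB}
Let $I\subseteq J$ be proper ideals and let $0\le k\le d$. Each of the following
conditions implies $J\subseteq I_{\{k\}}$.
\begin{itemize}
\item[(a)] $a_{r,l}(I)=a_{r,l}(J)$ whenever $r\ge0$ and $r+l\ge d-k$.
\item[(b)] $j_s(I_\fp)=j_s(J_\fp)$ for $s=0,\ldots,k$ and all $\fp\in\Spec(A)$.
\end{itemize}
Moreover, {\rm(a)} holds if and only if $J\subseteq(I+\fm^N)_{\{k\}}$ for all
$N\gg0$.
\end{mainB}

For $k=0$, part (a) is the theorem of \cite{PTUV}, of which we obtain a short
proof. For $k=1$, part (b) is the ``if'' part of Ciuperc\u{a}'s statement; we
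prove it anew, since the argument in \cite{C} uses the faulty step in both
directions. As in \cite{C}, all results are proved for modules.

\section{Preliminaries}

\begin{notation}
Throughout, $(A,\fm)$ is a Noetherian local ring, $M\neq0$ is a finitely
generated $A$-module of dimension $d$, and $I,J\subseteq\fm$ are ideals. Length
is denoted by $\lambda$, and $\dim0=-\infty$. We call $M$ \emph{formally
equidimensional} if all minimal primes of $\widehat M$ have dimension $d$. We
write $G_I(M)=\bigoplus_{v\ge0}I^vM/I^{v+1}M$ and
$$h_I(i,v)=\lambda\big(I^vM/(\fm^iI^vM+I^{v+1}M)\big).$$
All invariants of ideals are taken with respect to $M$, which we drop from the
notation. In particular, $\Ib$ is the preimage in $A$ of the integral closure of
$I(A/\Ann M)$. By the determinant trick, an ideal $J\supseteq I$ lies in $\Ib$
if and only if $J^{n+1}M=IJ^nM$ for some $n$. If $\lambda(M/IM)<\infty$, the
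Hilbert coefficients are defined by
$$\lambda(M/I^nM)=\sum_{s=0}^d(-1)^se_s(I)\binom{n+d-1-s}{d-s}\qquad(n\gg0).$$
Note that an integer-valued function is $O(n^{-1})$ exactly when it is
eventually zero.
\end{notation}

\begin{series}\label{series}
Let $R$ be a Noetherian standard graded algebra with $R_0=A$, and let
$X=\bigoplus_{v\ge0}X_v$ be a finitely generated graded $R$-module. Then
$G_\fm(X)$ is a finitely generated module of dimension $\dim X$ over a standard
bigraded $A/\fm$-algebra. Its Hilbert series is a polynomial divided by powers of
$1-s$ and $1-t$. Hence it has a unique expression as a finite sum
$$\sum_{i,v\ge0}\lambda(\fm^iX_v/\fm^{i+1}X_v)s^it^v
=\sum_{r,l\in\mathbb Z}\frac{a_{r,l}(X)}{(1-s)^r(1-t)^l},
\qquad a_{r,l}(X)\in\mathbb Z.$$
Define $g_r(v)$ by $\sum_vg_r(v)t^v=\sum_la_{r,l}(X)(1-t)^{-l}$. After division
by $1-s$, the terms with $r<0$ are polynomials in $s$. So there is an $i_0$ with
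\begin{equation}\label{HS}
\lambda(X_v/\fm^iX_v)=\sum_{r\ge0}g_r(v)\binom{i+r-1}{r}
\qquad\text{for all }i\ge i_0\text{ and all }v\ge0.
\end{equation}
In particular, $g_r(v)=0$ when $r\geq0$ and $r>\dim X_v$.

For $r,l\ge0$ the integer $a_{r,l}(X)$ is the coefficient of
$\binom{i+r}{r}\binom{j+l}{l}$ in the polynomial that gives
$\sum_{v\le j}\lambda(X_v/\fm^{i+1}X_v)$ for $i,j\gg0$. It is denoted by
$a^{(1,1)}_{r,l}$ in \cite[1.8]{C}. We use the standard fact that for $X\ne0$
this polynomial has total degree $\dim X$, and that its coefficients of that
degree are nonnegative (see \cite{AM}).
\end{series}

Let $\dimp X$ be the maximum of $\dim R/P$ over the minimal primes $P$ of $X$
that do not contain $R_+$, and put $\dimp X=0$ if there are none. This number
depends only on $\Supp X$.

\begin{Lemma}\label{growth}
Let $D=\dimp X$. If $D=0$, then $X_n=0$ for $n\gg0$. If $D>0$, then for all
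integers $b\ge1$ and $c$ the function $\lambda(X_n/\fm^{bn-c}X_n)$ is eventually
a polynomial in $n$ of degree $D-1$.
\end{Lemma}

\begin{proof}
Factoring out $H^0_{R_+}(X)$ changes only finitely many components, so we may
assume that no associated prime of $X$ contains $R_+$. Each associated prime $P$
then satisfies $\dim R/P>\dim A/(P\cap A)$. Thus $X=0$ if $D=0$. If $D>0$, then
$\dim X=D$ and $\dim X_v<D$ for all $v$, whence $a_{D,0}(X)=0$. By \eqref{HS},
$$\lambda(X_n/\fm^iX_n)=\sum_{r\ge0,\ l\ge1}a_{r,l}(X)
\binom{i+r-1}{r}\binom{n+l-1}{l-1}\qquad(i,n\gg0).$$
This polynomial has total degree $D-1$, and its leading form is nonzero with
nonnegative coefficients. Now put $i=bn-c$.
\end{proof}

Apply the Artin--Rees lemma to the $A[It]$-module $\bigoplus_vI^vM$, its
submodule $\bigoplus_vI^{v+1}M$, and the ideal $\fm A[It]$. We obtain an integer
$\rho=\rho(I)\ge1$ such that
$$\fm^bI^vM\cap I^{v+1}M\subseteq\fm^{b-\rho}I^{v+1}M
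\qquad\text{for all }v\ge0\text{ and }b\ge\rho.$$

\begin{Lemma}\label{AR}
Let $b_0,\ldots,b_n$ be nonnegative integers with $b_v\ge b_{v+1}+\rho(I)$ for
$v<n$, and let $L=\sum_{v=0}^n\fm^{b_v}I^vM$. Then
$$L\cap I^wM=\sum_{v=w}^n\fm^{b_v}I^vM\quad(0\le w\le n),\qquad
\lambda\big(M/(L+I^nM)\big)=\sum_{v=0}^{n-1}h_I(b_v,v).$$
\end{Lemma}

\begin{proof}
Put $L_w=\sum_{v\ge w}\fm^{b_v}I^vM$. If $L\cap I^wM=L_w$ and $w<n$, then
$$L\cap I^{w+1}M=L_{w+1}+(\fm^{b_w}I^wM\cap I^{w+1}M)
\subseteq L_{w+1}+\fm^{b_w-\rho}I^{w+1}M=L_{w+1}.$$
This proves the first equality by induction. For the second, filter $M$ by the
submodules $L+I^vM$. The $v$-th factor is $I^vM/(L_v+I^{v+1}M)$, which has length
$h_I(b_v,v)$.
\end{proof}

The choice $b_v=b+\rho(n-v)$ gives the linear Artin--Rees property
\begin{equation}\label{linear}
\fm^{b+\rho n}M\cap I^nM\subseteq\fm^bI^nM,
\end{equation}
which is due to Swanson \cite{Sw}.

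\begin{comparison}\label{Q}
Let $I\subseteq J\subseteq\Ib$ and $R=A[It]$. Fix $e\ge1$ with
$J^{n+e}M=I^nJ^eM$ for all $n\ge0$. Then
$$Q=Q(I,J)=\bigoplus_{n\ge0}J^nM/I^nM$$
is a finitely generated graded $R$-module, $Q_0=0$, and $I^eQ=0$. The inclusions
$J^{v+1}M\subseteq J^vM$ induce maps $u\colon Q_{v+1}\to Q_v$. They form an
$R$-linear endomorphism of $Q$ with $u^e=0$. Let
$$K_v=\frac{I^vM\cap J^{v+1}M}{I^{v+1}M},\qquad C_v=\frac{J^vM}{I^vM+J^{v+1}M}$$
be the kernel and cokernel of $u\colon Q_{v+1}\to Q_v$. There is an exact
sequence
\begin{equation}\label{four}
0\to K\to G_I(M)\to G_J(M)\to C\to0.
\end{equation}
\end{comparison}

The filtration in the next proof goes back to Shah \cite{Sh}; compare
\cite[Proposition 4.2]{C}.

\begin{Lemma}\label{supp}
In the situation of \ref{Q}, the $R$-modules $Q$, $C$, and
$JG_I(M)=\bigoplus_nJI^nM/I^{n+1}M$ have the same support.
\end{Lemma}

\begin{proof}
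Since $C=Q/uQ$ and $u$ is nilpotent, $\Supp C=\Supp Q$. Let $Q^{(a)}$ be the
submodule generated by $Q_0,\ldots,Q_a$. Then $Q^{(0)}=0$, $Q^{(e)}=Q$, and
$Q^{(1)}$ is a shift of $JG_I(M)$. For $a\ge1$,
$$Q^{(a)}/Q^{(a-1)}=\bigoplus_{n\ge a}J^aI^{n-a}M/J^{a-1}I^{n-a+1}M.$$
Multiplication by generators of $J^{a-1}$ shows that this is a quotient of a
finite direct sum of shifts of $JG_I(M)$.
\end{proof}

\section{Generalized Hilbert coefficients}

In this section we consider two generalizations of the Hilbert coefficients. The
first is Ciuperc\u{a}'s \cite[Definition 2.1]{C}, which we extend to all indices.

\begin{Definition}\label{defj}
Put $a_{r,l}(I)=a_{r,l}(G_I(M))$ for $r,l\in\mathbb Z$, and
$$j_s(I)=\big(a_{s,d-s}(I),\,a_{s-1,d-s}(I),\ldots,a_{0,d-s}(I)\big)
\qquad\text{for }s\ge0.$$
The numbers $c_r(I)=a_{r,d-r}(I)$, $0\le r\le d$, form the \emph{multiplicity
sequence} of $I$, and $j_0(I)=c_0(I)$ is the $j$-multiplicity \cite{AM}.
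\end{Definition}

By \ref{series}, $a_{r,l}(I)=0$ if $r>\dim M/IM$. It follows from this and
\ref{series} that
\begin{equation}\label{vanish}
a_{r,l}(I)=0\qquad\text{if }r\ge0\text{ and }r+l>d.
\end{equation}

These coefficients are governed by $\fm$-primary ideals. The formula for $e_0$
below is in the spirit of the L\^e--Iomdin formulas of singularity theory
\cite{Ma}.

\begin{Proposition}\label{iomdin}
For $N\ge\rho(I)$ and all $n\ge1$,
$$\lambda\big(M/(I+\fm^N)^nM\big)=\sum_{v=0}^{n-1}h_I(N(n-v),v).$$
For $N\gg0$ we have $e_0(I+\fm^N)=\sum_{r=0}^dc_r(I)N^r$. For two ideals $I,J$
and $0\le k\le d$ the following are equivalent.
\begin{itemize}
\item[(1)] $a_{r,l}(I)=a_{r,l}(J)$ whenever $r\ge0$ and $r+l\ge d-k$.
\item[(2)] $e_s(I+\fm^N)=e_s(J+\fm^N)$ for $s=0,\ldots,k$ and all $N\gg0$.
\end{itemize}
\end{Proposition}

\begin{proof}
The first formula is Lemma \ref{AR} with $b_v=N(n-v)$. For $N\gg0$ we may
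substitute \eqref{HS} in each of its terms, and we get
$$\sum_{n\ge1}\lambda\big(M/(I+\fm^N)^nM\big)z^n
=\sum_{r\ge0,\ l\in\mathbb Z}\frac{a_{r,l}(I)}{(1-z)^l}
\sum_{w\ge1}\binom{Nw+r-1}{r}z^w.$$
The inner sum is a Laurent polynomial in $1-z$ with lowest term
$N^r(1-z)^{-r-1}$. By \eqref{vanish}, the coefficient of $(1-z)^{-d-1}$ in the
whole series is $\sum_rc_r(I)N^r$. This coefficient is $e_0(I+\fm^N)$.

Now subtract the series for $J$ from that for $I$. Condition (2) says that the
difference has a pole of order at most $d-k$ at $z=1$ for all $N\gg0$. This
clearly follows from (1). If (1) fails, let $E\ge d-k$ be the largest value of
$r+l$ with $r\ge0$ and $a_{r,l}(I)\ne a_{r,l}(J)$. The coefficient of
$(1-z)^{-E-1}$ in the difference is
$\sum_{r\ge0}\big(a_{r,E-r}(I)-a_{r,E-r}(J)\big)N^r$. It is nonzero for $N\gg0$,
so (2) fails.
\end{proof}

We turn to the second generalization. Put
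$$\fq_N(I)=\fm(\Ib+\fm^N),\qquad
\Lambda_I(N,n)=\lambda\big(M/(I^n+\fq_N(I)^n)M\big).$$

\begin{Proposition}\label{poly}
Let $W=Q(I,\Ib)$. For $N\ge\rho(\Ib)$ and all $n\ge1$,
\begin{equation}\label{Lambda}
\Lambda_I(N,n)=\sum_{v=0}^{n-1}h_{\Ib}\big(n+N(n-v),v\big)
+\lambda(W_n/\fm^nW_n).
\end{equation}
For $N,n\gg0$ this is a polynomial in $N$ and $n$, of degree at most $d$ in $n$.
If $\lambda(M/IM)<\infty$, it equals $\lambda(M/I^nM)$ for $N,n\gg0$.
\end{Proposition}

\begin{proof}
Let $L=\fq_N(I)^nM=\sum_{v=0}^n\fm^{n+N(n-v)}\Ib^{\,v}M$. By Lemma \ref{AR} for
$\Ib$, the sum in \eqref{Lambda} is the length of $M/(\Ib^{\,n}M+L)$, and
$L\cap\Ib^{\,n}M=\fm^n\Ib^{\,n}M$. Hence
$(\Ib^{\,n}M+L)/(I^nM+L)\cong W_n/\fm^nW_n$, which proves \eqref{Lambda}.

We have $\dimp W\le d$ by Lemma \ref{supp}. By Lemma \ref{growth}, the last term
of \eqref{Lambda} is eventually a polynomial in $n$ of degree less than $d$. For
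$n\gg0$, formula \eqref{HS} for $G_{\Ib}(M)$ turns the sum into
$$\sum_{r=0}^d\ \sum_{v=0}^{n-1}g_r(v)\binom{n+N(n-v)+r-1}{r}.$$
The binomial coefficient is a polynomial in $N,n,v$ of degree at most $r$ in
$(n,v)$. By \eqref{vanish}, $g_r(v)$ is eventually a polynomial of degree at most
$d-r-1$ (zero if $r=d$). So $\sum_{v<n}g_r(v)v^p$ is eventually a polynomial in
$n$ of degree at most $d-r+p$, and it does not involve $N$. This proves the
second assertion.

If $\lambda(M/IM)<\infty$, then $\fq_N(I)=\fm\Ib$ for $N\gg0$, and a power of
$\fm$ annihilates $W$ because a power of $I$ does. Thus
$\fq_N(I)^nM\subseteq I^nM$ for $N,n\gg0$.
\end{proof}

\begin{Definition}
We define $\eps_0(I),\ldots,\eps_d(I)\in\mathbb Q[N]$ by
$$\Lambda_I(N,n)=\sum_{s=0}^d(-1)^s\eps_s(I)\binom{n+d-1-s}{d-s}
\qquad(N,n\gg0).$$
\end{Definition}

These polynomials take integer values at all large integers, hence at all
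integers. If $\lambda(M/IM)<\infty$, then $\eps_s(I)=e_s(I)$.

\section{Coefficient ideals of an arbitrary ideal}

\begin{Definition}\label{defcoef}
For $0\le k\le d$, the \emph{$k$-th coefficient ideal} of $I$ with respect to $M$
is
$$I_{\{k\}}=\{\,y\in\Ib\mid \dimp\big(yG_I(M)\big)\le d-k\,\}.$$
\end{Definition}

This is an ideal containing $I$. We have $I_{\{0\}}=\Ib$, and
$I_{\{d\}}=\Ib\cap\bigcup_n(I^{n+1}M:I^nM)$ is the Ratliff--Rush closure taken
inside $\Ib$. By Lemma \ref{supp}, for $J\supseteq I$,
\begin{equation}\label{crit}
J\subseteq I_{\{k\}}\iff J\subseteq\Ib\ \text{ and }\ \dimp Q(I,J)\le d-k.
\end{equation}

\begin{Remark}\label{agree}
Let $M$ be formally equidimensional. For an $\fm$-primary ideal,
Theorem \ref{main} will show that $I_{\{k\}}$ is Shah's ideal. Suppose that
$\dim M/IM<d$. By \cite[Propositions 3.6 and 3.8]{C}, an ideal $J\supseteq I$
lies in Ciuperc\u{a}'s first coefficient ideal if and only if $\dim JG_I(M)<d$,
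and in that case $J\subseteq\Ib$. The primes of $\Supp G_I(M)$ that contain $R_+$
have dimension at most $\dim M/IM<d$. So his ideal is our $I_{\{1\}}$. (Section 3
of \cite{C} is not affected by Example \ref{counter}.)
\end{Remark}

The next proposition deals with elements outside $\Ib$. It is the only place
where equidimensionality enters the proof of Theorem \ref{main}. The argument is
a standard use of Rees valuations.

\begin{Proposition}\label{nonred}
Let $M$ be formally equidimensional with $d\ge1$, and let $y\notin\Ib$. There are
$N_0$ and $\alpha>0$ with the following property. If $N\ge N_0$, $n\gg0$, and
$U\subseteq V$ are submodules of $M$ with $U\subseteq(\Ib+\fm^N)^nM$ and
$y^nM\subseteq V$, then $\lambda(V/U)\ge\alpha n^d$.
\end{Proposition}

\begin{proof}
We may replace $I$ by $\Ib$, and then assume that $A$ is complete. We use the
following facts from \cite[Chapters 1, 6, and 10]{HS}. Integral dependence can be
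tested modulo the minimal primes. The integral closure of an ideal
$\mathfrak a$ is the intersection of those of the ideals $\mathfrak a+\fm^N$. In
a complete local domain of dimension $d$, integral dependence on a nonzero ideal
primary to the maximal ideal is detected by its Rees valuations; these are
discrete, are centered on the maximal ideal, and have residual transcendence
degree $d-1$.

Accordingly, there are a minimal prime $\fp$ of $M$, an integer $N_0$, and such a
valuation $\nu$ of the $d$-dimensional domain $B=A/\fp$ with
$\nu(y)<\nu(I+\fm^{N_0})$. Since $M/\fp M$ has positive rank over $B$, there are a
homomorphism $\phi\colon M\to B$ and $z\in M$ with $\phi(z)\ne0$. If $N\geq N_0$
and $ay^nz\in U$, then
$$\nu(a)+n\nu(y)+\nu(\phi(z))\ge n\,\nu(I+\fm^{N_0})\ge n\nu(y)+n.$$
So the kernel of the map $A\to V/U$, $a\mapsto ay^nz$, consists of elements of
value at least $n'=n-\nu(\phi(z))$. Hence
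$\lambda(V/U)\ge\lambda(B/\{\nu\ge n'\})$.

Choose $x_1,\ldots,x_d\in\fm B$ of the same value $w$ such that the residues of
$x_2/x_1,\ldots,x_d/x_1$ are algebraically independent over $A/\fm$. The
monomials of degree $p$ in $x_1,\ldots,x_d$ are linearly independent in
$\{\nu\ge wp\}/\{\nu>wp\}$. Therefore
$\lambda(B/\{\nu\ge n'\})\ge\sum_{wp<n'}\binom{p+d-1}{d-1}$, which is at least a
positive multiple of $n^d$ for $n\gg0$.
\end{proof}

\section{The main results}

We begin with Theorem A.

\begin{Theorem}\label{main}
Let $M$ be formally equidimensional of dimension $d\ge1$, let
$I\subseteq J\subseteq\fm$, and let $0\le k\le d$. The following are equivalent.
\begin{itemize}
\item[(1)] $J\subseteq I_{\{k\}}$.
\item[(2)] $\eps_s(I)=\eps_s(J)$ for $s=0,\ldots,k$.
\item[(3)] For every $N\gg0$, the function
$$\Delta_N(n)=\lambda\big(M/(I^n+\fm^{Nn})M\big)
-\lambda\big(M/(J^n+\fm^{Nn})M\big)$$
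is $O(n^{d-k-1})$.
\end{itemize}
In {\rm(3)} it is enough to test one value of $N$ beyond a bound depending on
$I$, $J$, and $M$.
\end{Theorem}

\begin{proof}
Condition (2) says that $\Lambda_I(N,n)-\Lambda_J(N,n)=O(n^{d-k-1})$ for all
$N\gg0$.

Suppose first that some $y\in J$ is not in $\Ib$, so that (1) fails. Apply
Proposition \ref{nonred} to the two pairs
$$(I^n+\fq_N(I)^n)M\subseteq(J^n+\fq_N(J)^n)M,\qquad
(I^n+\fm^{Nn})M\subseteq(J^n+\fm^{Nn})M.$$
For $N\ge N_0$ and $n\gg0$, both $\Lambda_I(N,n)-\Lambda_J(N,n)$ and
$\Delta_N(n)$ are at least $\alpha n^d$. So (2) and (3) fail as well.

Now suppose that $J\subseteq\Ib$, so that $\overline J=\Ib$. Put $Q=Q(I,J)$ and
$W=Q(I,\Ib)$. Then $Q\subseteq W$ and $W/Q=Q(J,\overline J)$. The sums in
\eqref{Lambda} for $I$ and for $J$ coincide, and so for $N\gg0$
\begin{equation}\label{diff}
\Lambda_I(N,n)-\Lambda_J(N,n)=\lambda\big(Q_n/(Q_n\cap\fm^nW_n)\big).
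\end{equation}
By the Artin--Rees lemma over $A[It]$ there is a $c$ with
$Q\cap\fm^nW\subseteq\fm^{n-c}Q$ for all $n\ge c$. Hence
$$\lambda(Q_n/\fm^{n-c}Q_n)\le\Lambda_I(N,n)-\Lambda_J(N,n)
\le\lambda(Q_n/\fm^nQ_n).$$
Next, $\Delta_N(n)$ is the length of $J^nM/\big(I^nM+(\fm^{Nn}M\cap J^nM)\big)$.
For $N>\rho(J)$, the inclusion \eqref{linear} for $J$ gives
$\fm^{Nn}J^nM\subseteq\fm^{Nn}M\cap J^nM\subseteq\fm^nJ^nM$. Hence
$$\lambda(Q_n/\fm^nQ_n)\le\Delta_N(n)\le\lambda(Q_n/\fm^{Nn}Q_n).$$
Let $D=\dimp Q$. By Lemma \ref{growth}, both differences are eventually zero if
$D=0$, and both have exact order of growth $n^{D-1}$ if $D>0$. Thus each of (2)
and (3) is equivalent to $D\le d-k$, which is (1) by \eqref{crit}.
\end{proof}

\begin{Corollary}\label{S2}
Let $M=A$ be a formally equidimensional, analytically unramified local domain of
positive dimension with infinite residue field, and let $I\ne0$. Let
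$\bigoplus_{n\in\mathbb Z}I_nt^n$ be the $S_2$-ification of $A[It,t^{-1}]$. For
$n\ge1$, $I_n\cap A$ is the largest ideal containing $I^n$ that has the same
invariants $\eps_0$ and $\eps_1$ as $I^n$.
\end{Corollary}

\begin{proof}
Under these hypotheses $I_n\cap A=(I^n)_{\{1\}}$ by \cite[Theorem 3.4]{C} and
Remark \ref{agree}. Apply Theorem \ref{main} with $k=1$.
\end{proof}

\begin{Remark}\label{graded}
Let $M=A$ be the localization of a standard graded algebra $S$ over a field at
its irrelevant ideal, and let $I$ be generated by forms of degree less than $N$.
By \cite[Theorem 1.1]{HT}, the dimension of the degree $i$ component of
$I^nS[Z]$ is a polynomial in $(i,n)$ as soon as $n$ and $i-(N-1)n$ are large.
Taking $i=Nn-1$, we see that $\lambda(A/(I^n+\fm^{Nn}))$ is eventually a
polynomial in $n$. For homogeneous ideals, condition (3) therefore says that two
polynomials in one variable have the same coefficients in degrees
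$d-k,\ldots,d$. For $k=0$, criteria of this kind are given in \cite{DRT}.

In general this function is not a polynomial. Let $B=F[[x,y]]$, with $F$ a field
and $\fn$ the maximal ideal, and let $A=B[z]/(z^2-x^4)=B\oplus Bz$ and $I=(z)$.
Then $\fm^i=\fn^i\oplus\fn^{i-1}z$ and
$I^n=x^{4\lceil n/2\rceil}B\oplus x^{4\lfloor n/2\rfloor}Bz$. For $N\ge3$ and
$n\ge2$ it follows that $\lambda(A/(I^n+\fm^{Nn}))$ equals $4(N-1)n^2$ if $n$ is
even and $4(N-1)n^2-2$ if $n$ is odd.
\end{Remark}

We now determine what the coefficients $a_{r,l}$ detect. The set
$$I_{[k]}=\{\,y\in A\mid y\in(I+\fm^N)_{\{k\}}\text{ for all }N\gg0\,\}$$
is an ideal containing $I$.

\begin{Theorem}\label{global}
Let $M$ be formally equidimensional of dimension $d\ge1$, let
$I\subseteq J\subseteq\fm$, and let $0\le k\le d$. The following are equivalent.
\begin{itemize}
\item[(1)] $a_{r,l}(I)=a_{r,l}(J)$ whenever $r\ge0$ and $r+l\ge d-k$.
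\item[(2)] $J\subseteq I_{[k]}$.
\end{itemize}
They imply that $J\subseteq\Ib$ and $\dim JG_I(M)\le d-k$. In particular,
$I_{[k]}\subseteq I_{\{k\}}$ and $I_{[0]}=\Ib$.
\end{Theorem}

If $k\le d-\dim M/IM$, only coefficients with $l\ge0$ can be nonzero in (1).
Condition (1) then says that the bigraded Hilbert polynomials of \cite{AM,C}
agree in total degrees $d-k,\ldots,d$.

\begin{proof}
Since $J$ is finitely generated, (2) means that
$J+\fm^N\subseteq(I+\fm^N)_{\{k\}}$ for all $N\gg0$. By Theorem \ref{main} for
$\fm$-primary ideals and Proposition \ref{iomdin}, this is equivalent to (1).

Assume that these conditions hold, and put $U=(I+\fm^N)^nM$ and
$V=(J+\fm^N)^nM$. For every $N\gg0$ we have $\lambda(V/U)=O(n^{d-k-1})$, so
$J\subseteq\Ib$ by Proposition \ref{nonred}. Let $C$ be as in \ref{Q}, and fix a
large $N>\rho(J)$.

For $0\le v\le n$, let $U'_v\subseteq V'_v$ be the images of $U\cap J^vM$ and
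$V\cap J^vM$ in $C_v$. The filtration of $V/U$ induced by the submodules $J^vM$
has factors
$$(V\cap J^vM)/\big((U\cap J^vM)+(V\cap J^{v+1}M)\big),$$
and these map onto $V'_v/U'_v$. Clearly $V'_v\supseteq\fm^{N(n-v)}C_v$. On the
other hand, $U\subseteq I^vM+\sum_{w<v}\fm^{N(n-w)}J^wM$. Apply Lemma \ref{AR} to
$J$, with the exponents $b_w=N(n-w)$ for $w<v$ and $b_v=N(n-v)+1$. It gives
$$U\cap J^vM\subseteq I^vM+\fm^{N(n-v)+1}J^vM,$$
so $U'_v\subseteq\fm^{N(n-v)+1}C_v$. We conclude that
\begin{equation}\label{lower}
\lambda(V/U)\ge\sum_{v=0}^n
\lambda\big(\fm^{N(n-v)}C_v/\fm^{N(n-v)+1}C_v\big).
\end{equation}
The right side is the Hilbert function of $G_{\fm^N}(C)\otimes_AA/\fm$, graded by
total degree. This is a finitely generated module over a standard graded
$A/\fm$-algebra. Its dimension is $\dim C$, because $\fm$ acts nilpotently on
$G_{\fm^N}(C)$. Thus \eqref{lower} forces $\dim C\le d-k$, and
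$\dim JG_I(M)\le d-k$ by Lemma \ref{supp}.

Taking $J=I_{[k]}$ gives $I_{[k]}\subseteq I_{\{k\}}$. Finally,
$\Ib\subseteq\overline{I+\fm^N}$ for all $N$, so $I_{[0]}=\Ib$.
\end{proof}

For $k=0$ we recover the theorem of \cite{PTUV}: $J\subseteq\Ib$ if and only if
$I$ and $J$ have the same multiplicity sequence. This allows us to state
Theorem \ref{main} with integers only.

\begin{Corollary}\label{integers}
Under the hypotheses of Theorem \ref{main}, $J\subseteq I_{\{k\}}$ if and only if
$I$ and $J$ have the same multiplicity sequence and the polynomials $\eps_s(I)$
and $\eps_s(J)$ take the same value at $N=1$ for $s=1,\ldots,k$.
\end{Corollary}

\begin{proof}
Each side implies $J\subseteq\Ib$. In that case the multiplicity sequences agree,
$\eps_0(I)=\eps_0(J)$, and $\eps_s(I)-\eps_s(J)$ does not depend on $N$ by
\eqref{diff}. Now use Theorem \ref{main}.
\end{proof}

The next theorem completes the proof of Theorem B. The vectors $j_s(I_\fp)$ are
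formed with respect to $M_\fp$, with $\dim M_\fp$ in place of $d$, and they are
zero if $I_\fp=A_\fp$.

\begin{Theorem}\label{local}
Let $M$ be formally equidimensional, let $I\subseteq J\subseteq\fm$, and let
$0\le k\le d$. Suppose that $j_s(I_\fp)=j_s(J_\fp)$ for $s=0,\ldots,k$ and all
$\fp\in\Supp M$. Then $J\subseteq\Ib$ and $\dim JG_I(M)\le d-k$. In particular,
$J\subseteq I_{\{k\}}$.
\end{Theorem}

\begin{proof}
By \cite[Theorem 3.3]{FM}, for a formally equidimensional module the equality of
the $j$-multiplicities at all primes implies $J\subseteq\Ib$. We may therefore use
the notation of \ref{Q}. By Lemma \ref{supp} it suffices to prove that
$\dim Q\le d-k$. We do so by induction on $d\geq0$, assuming only that
$J\subseteq\Ib$ and that the stated equalities hold. We allow $k>d$, in which case
the claim is that $Q=0$.

Put $Q'=H^0_\fm(Q)$ and $Q''=Q/Q'$. Let $P$ be an associated prime of $Q''$ and
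let $\fp=P\cap A$. Then $\fp\ne\fm$, and $\fp\in\Supp M/IM$. The dimension
inequality \cite[Theorem 15.5]{Mat} and the induction hypothesis for $M_\fp$ give
$$\dim R/P\le\dim A/\fp+\dim Q_\fp\le\dim A/\fp+\dim M_\fp-k\le d-k.$$
Thus $\dim Q''\le d-k$, and it remains to bound $\dim Q'$.

Fix $i$ so large that \eqref{HS} holds for $G_I(M)$ and $G_J(M)$, and that
$H^0_\fm(G_I(M))\cap\fm^iG_I(M)=0$; the last is possible by the Artin--Rees
lemma. Put $Y=Q''/\fm^iQ''$. No associated prime of $Q''$ contains $\fm$, so
$\dim Y\le d-k-1$.

Let $K'_v$ and $C'_v$ be the kernel and cokernel of $u\colon Q'_{v+1}\to Q'_v$,
and let $Z$ be the image of the middle map of \eqref{four}. By the choice of $i$,
$K'$ embeds in the kernel of $G_I(M)/\fm^iG_I(M)\to Z/\fm^iZ$. Hence
$$h_I(i,v)\ge\lambda(K'_v)+\lambda(Z_v/\fm^iZ_v).$$
The exact sequences $0\to Z\to G_J(M)\to C\to0$ and $C'\to C\to Q''/uQ''\to0$
give
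$$h_J(i,v)\le\lambda(Z_v/\fm^iZ_v)+\lambda(C'_v)+\lambda(Y_v).$$
Since $\lambda(K'_v)-\lambda(C'_v)=\lambda(Q'_{v+1})-\lambda(Q'_v)$, it follows
that
$$\lambda(Q'_{v+1})-\lambda(Q'_v)\le h_I(i,v)-h_J(i,v)+\lambda(Y_v).$$
Multiply by $t^v$, where $0<t<1$, and sum over $v\ge0$. Write $H_{Q'}$ and $H_Y$
for the Hilbert series. Using $Q'_0=0$ and \eqref{HS}, we obtain
$$\frac{1-t}{t}\,H_{Q'}(t)\le
\sum_{r\ge0,\ l\in\mathbb Z}\binom{i+r-1}{r}
\frac{a_{r,l}(I)-a_{r,l}(J)}{(1-t)^l}+H_Y(t).$$
By the hypothesis at $\fm$ and \eqref{vanish}, all terms with $l\ge d-k$ vanish.
So the right side is $O\big((1-t)^{-(d-k-1)}\big)$ as $t\to1^-$; note that $Y=0$
if $d-k-1<0$. Therefore $H_{Q'}(t)=O\big((1-t)^{-(d-k)}\big)$, which means that
$\dim Q'\le d-k$.
\end{proof}

We end with the example announced in the introduction. It shows that for $k=1$
the converse of Theorem \ref{local} is false and that the inclusion
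$I_{[1]}\subseteq I_{\{1\}}$ can be strict.

\begin{Example}\label{counter}
Let $M=A=F[[x,y]]$, where $F$ is any field, and put
\begin{align*}
J'&=(x^8,\ x^6y,\ x^4y^2,\ x^2y^3,\ xy^4,\ y^5),\\
I_1'&=(x^8,\ x^7y,\ x^4y^2,\ x^2y^3,\ xy^4,\ y^5),\\
I_2'&=(x^8,\ x^6y,\ x^4y^2,\ x^2y^3,\ y^5).
\end{align*}
Let $J=y^2J'$, $I_1=y^2I_1'$, and $I_2=y^2I_2'$. These ideals have height one,
they have the same Newton polygon and hence the same integral closure, and they
coincide after localization at any prime other than $\fm$.

\emph{The powers.} The monomials of $J'^v$ are the $x^ay^b$ with $a+2b\ge8v$ and
$a+b\ge5v$, so $\lambda(A/J'^v)=17v^2+4v$. The minimal generators of $J'^v$ are
the lattice points on the two bounded edges of this region. Such a point belongs
to $(I_1')^v$ or $(I_2')^v$ exactly when it is a sum of $v$ points of that ideal
on the corresponding edge for $v=1$. Let $v\ge1$. The sums of $v$ elements of
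$\{0,2,3\}$ are all the integers from $0$ to $3v$ except $1$. So the only monomial
of $J'^v$ outside $(I_1')^v$ is $x^{8v-2}y$. The sums of $v$ elements of $\{3,5\}$
are $3v,3v+2,\ldots,5v$. So the monomials of $J'^v$ outside $(I_2')^v$ are the
$x^{5v-b}y^b$ with $b=3v+1,3v+3,\ldots,5v-1$. Thus
$$\lambda(J^v/I_1^v)=1,\qquad\lambda(J^v/I_2^v)=v\qquad(v\ge1).$$
By \eqref{crit} and Lemma \ref{growth},
$$J\subseteq(I_1)_{\{1\}}\qquad\text{and}\qquad J\not\subseteq(I_2)_{\{1\}}.$$
The inclusion can also be read off from \cite[Definition 3.1]{C}. The element
$f=x^9y^2+x^2y^5$ has the same value as $I_1$ at each of the three Rees valuations
of $I_1$, so its initial form is a parameter of $G_{I_1}(A)$, and
$fJ\subseteq I_1^2$.

\emph{The Hilbert functions.} Let $L=y^2L'$ be one of the three ideals, and let
$\mu_v(b)$ be the least $a$ with $x^ay^b\in L'^v$. We have
$$h_L(i,v)=\lambda\big(L'^v/(\fm^iL'^v+y^2L'^{v+1})\big).$$
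The ideal $L'^{v+1}$ contains every $x^ay^b$ with $a+2b>8(v+1)$ and
$a+b>5(v+1)$. Hence for $i\ge13$ every monomial of $\fm^iL'^v$ that is divisible
by $y^2$ lies in $y^2L'^{v+1}$. We count the monomials $x^ay^b$ in the quotient.
There are $i$ of them with $b=0$, and
$i+\min\{\mu_v(1),\mu_v(0)-1\}-\mu_v(1)$ with $b=1$. The number with $b\ge2$ is
$$\sum_{b\ge2}\big(\mu_{v+1}(b-2)-\mu_v(b)\big)
=\lambda(L'^v/L'^{v+1})+\mu_v(0)+\mu_v(1).$$
Therefore, for $i\ge13$ and $v\ge0$,
$$h_L(i,v)=2i+\mu_v(0)+\min\{\mu_v(1),\mu_v(0)-1\}+\lambda(L'^v/L'^{v+1}).$$
For $v\ge1$ we have $\mu_v(0)=8v$ in all three cases. The minimum is $8v-1$ for
$I_1$, and $8v-2$ for $J$ and $I_2$. The last term is $34v+22$ for $I_2$, and
$34v+21$ for $J$ and $I_1$. For $v=0$ the formula reads $2i-1+\lambda(A/L')$. So
$h_J(i,v)=2i+50v+19$ for $v\ge1$, and
$$h_{I_1}(i,v)=h_{I_2}(i,v)=h_J(i,v)+1\qquad\text{for all }i\ge13,\ v\ge0.$$
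All three ideals thus have $j_0=50$, whereas
$$j_1(J)=(2,-31),\qquad j_1(I_1)=j_1(I_2)=(2,-30).$$

\emph{Conclusions.} The pair $I_1\subseteq J$ contradicts the implication
(1)$\Rightarrow$(2) of \cite[Theorem 4.5]{C}. Furthermore, $I_1$ and $I_2$ have
the same coefficients $a_{r,l}$, $r\ge0$, at every prime. Hence no condition on
these coefficients for $I$, $J$, and their localizations is equivalent to
$J\subseteq I_{\{1\}}$. By contrast, \eqref{diff} gives
$\eps_1(I_1)=\eps_1(J)=\eps_1(I_2)+1$.

The error in \cite{C} is in the proof of Proposition 4.2. There the
$\fm$-adic initial modules of $\fm^{i+1}J^jM+J^{j+1}M$ and
$\fm^{i+1}I^jM+I^{j+1}M$ are claimed to differ only in degrees bounded
independently of $i$ and $j$. For $I=I_1$ and $j\ge1$, the monomial
$x^{8j+i-1}y^{2j+1}$ lies in the first of these ideals and not in the second.
\end{Example}

\end{document}
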